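\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\md}{mod}
\newcommand{\pl}{{\circ}}
\newcommand{\sk}{{\bullet}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimal Length Maximal Green Sequences in Finite and Affine Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

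\begin{abstract}
We find the length of a shortest maximal green sequence of every quiver that is mutation equivalent to a Dynkin or extended Dynkin quiver. For a connected quiver with $n$ vertices it is $n+r+\eps$, where $r$ is a homological invariant that we compute from the quiver, and $\eps$ is $1$ on an explicit list of affine quivers and $0$ otherwise. No reddening sequence is shorter. The lower bound $n+r$ holds for all mutation-acyclic quivers.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{reddening sequence} of a quiver $Q$ is a sequence of mutations that turns every vertex of the framed quiver red. It is a \textbf{maximal green sequence} if each mutation takes place at a green vertex. Keller \cite{K1} used these sequences to factor Donaldson--Thomas invariants into quantum dilogarithms, and \cite{DK} surveys their later applications. We study the minimal length $\ell(Q)$ of a maximal green sequence.

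Let $n$ be the number of vertices of $Q$. Acyclic quivers have $\ell(Q)=n$ \cite{BDP}, and the other lengths that occur for tame acyclic quivers are studied in \cite{KN}. In mutation type $\mathbb A$, each 3-cycle adds one to $\ell(Q)$ \cite{C+}. Garver, McConville, and Serhiyenko \cite{GMS} found $\ell(Q)$ in mutation types $\mathbb D$ and $\widetilde{\mathbb A}$, and asked whether it is a derived invariant of the cluster-tilted algebra. We know of no earlier formula in mutation types $\mathbb E$, $\widetilde{\mathbb D}$, or $\widetilde{\mathbb E}$.

Our main result (see Theorem~\ref{main}) covers all finite and affine mutation types. It has the form
\[\ell(Q)=n+r(Q)+\eps(Q).\]
Here $r(Q)$ counts the distinct indecomposable summands of $\Ext^2_\Lambda(D\Lambda,\Lambda)$ for a tilted algebra $\Lambda$ associated with $Q$, and we give closed formulas for it. The term $\eps(Q)$ vanishes in finite type. In affine type it equals $1$ for three explicit shapes and vanishes otherwise. The same formula gives the minimal length of a reddening sequence. As a consequence, the question of \cite{GMS} has a positive answer for representation-finite cluster-tilted algebras (see Corollary~\ref{derived}).

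The inequality $\ell(Q)\ge n+r(Q)$ also holds in wild acyclic mutation types (see Theorem~\ref{lower}). We prove it by counting the mutations that are red when seen from the \emph{final} seed. Liu and Pan \cite{LP}, building on \cite{BHIT}, showed that such counts do not depend on the maximal green sequence; what we add is the value of this one. To evaluate $r(Q)$ we use work of Iyama and Oppermann \cite{IO}, Lu \cite{Lu}, and Schiffler and Serhiyenko \cite{SS} on singularity categories. The ideas of removing branches of type $\mathbb A$ and of bounding lengths through subquivers come from \cite{GMS}.

Section~\ref{prelim} contains background and two ways of building maximal green sequences from those of smaller quivers. Section~\ref{seclower} proves the lower bound. In Section~\ref{tame} we describe the quivers of finite and affine type and state the main theorem. Its proof is completed in Sections~\ref{secdimer} and~\ref{secwheel}. Section~\ref{remarks} discusses derived equivalence and wild type.

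\section{Maximal green sequences}\label{prelim}

\subsection{Cluster-tilted algebras}

We work over $\mathbb C$ and write $|M|$ for the number of nonisomorphic indecomposable summands of $M$. Let $Q$ be mutation-acyclic. There are a hereditary algebra $H$ and a basic tilting $H$-module $T=T_1\oplus\dots\oplus T_n$ such that $Q$ is the quiver of the \textbf{cluster-tilted algebra} $B=\End_{\mathcal C}(T)$. Here $\mathcal D=D^b(H)$, $F=\tau^{-1}[1]$, and $\mathcal C=\mathcal D/F$ \cite{BMRRT,BMR}. By \cite{ABS},
\[B=\Lambda\ltimes E,\qquad \Lambda=\End_H(T),\qquad E=\Ext^2_\Lambda(D\Lambda,\Lambda)=\Hom_{\mathcal D}(T,FT).\]
The quiver $Q$ is that of $\Lambda$ with one \textbf{new arrow} $\rho^*$ opposite to each minimal relation $\rho$, and $B$ is the Jacobian algebra of the potential $\sum\rho\rho^*$ \cite{ABS,K2}.

Modules are representations of $Q$. We write $S_x,P_x,I_x$ for the simple, projective, and injective modules at $x$, so that $P_x$ is spanned by the paths starting at $x$. We call $Q$ \textbf{tame} if its components have finite or affine mutation type. A full subquiver of $Q$ is mutation-acyclic, is tame if $Q$ is, and has the corresponding quotient of $B$ as its cluster-tilted algebra \cite{BMR}.

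We use the following standard facts; see \cite{AIR,DK}. Reddening sequences are the mutation paths of cluster-tilting objects from $T$ to $T[1]$. A step is green exactly when it decreases the torsion class $\Fac\Hom_{\mathcal C}(T,-)$. Maximal green sequences are the finite maximal chains $\md B=\mathcal T_0\supset\dots\supset\mathcal T_l=0$ of torsion classes. In particular, $\ell(Q)=\ell(Q^{\rm op})$.

\subsection{Bricks and active arrows}

The steps of a maximal green sequence are labeled by bricks $M_1\prec\dots\prec M_l$, with $\Hom(M_j,M_i)=0$ for $i<j$. Every module $N$ has a filtration $N=N_0\supseteq\dots\supseteq N_l=0$ with $N_{i-1}/N_i\in\add M_i$. Each simple module occurs once among the $M_i$. Thus the \textbf{excess}
\[e(Q):=\ell(Q)-n\]
is the least possible number of nonsimple bricks. The bricks supported on a full subquiver form a maximal green sequence of that subquiver (\cite{Mu}, \cite[Section 3]{GMS}).

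Fix a maximal green sequence, and suppose $Q$ has no multiple arrows. An arrow $y\to x$ is \textbf{active} if $S_x\prec S_y$. The two-dimensional module $[yx]$ on an active arrow has no proper filtration as above. It is therefore one of the bricks, and $S_x\prec[yx]\prec S_y$. Every oriented cycle contains an active arrow. By a \textbf{triangle} we always mean an oriented 3-cycle.

\begin{lemma}\label{bowtie}
Suppose a full subquiver consists of two triangles sharing only a vertex $x$. Suppose each triangle has an active arrow incident to $x$, with other endpoints $y$ and $y'$. Then the sequence has a third nonsimple brick supported on this subquiver, and its support contains $y$ or $y'$.
\end{lemma}

\begin{proof}
Assume not. By duality, we may suppose that the first arrow is $y\to x$. Let $x\to w$ be an arrow of the second triangle. The module $y\to x\to w$ is not one of the bricks. Its filtration cannot begin with $S_y$, since the next factor would be $S_x$ or $[xw]$, and either would precede $S_y$. Hence $[yx]\prec S_w$, so $x\to w$ is not active.

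The second active arrow is therefore $y'\to x$, and the situation is symmetric in the two triangles. The filtration of the module $y\to x\leftarrow y'$ gives $S_{y'}\prec[yx]$, after interchanging the triangles if necessary. Thus $S_{y'}\prec S_w$. So $w\to y'$ is active, a contradiction.
\end{proof}

\subsection{Deletion and contraction}

A \textbf{segment} is a uniserial module without repeated composition factors. For an arrow $\alpha\colon u\to v$, put $N_\alpha=P_u/\alpha B$, so that $\tau N_\alpha=\ker(I_v\to I_u)$. The quiver $Q/\alpha$ is obtained by deleting $\alpha$, identifying $u$ with $v$, and cancelling 2-cycles.

\begin{lemma}\label{reduce}\leavevmode
\begin{itemize}
\item[a)] If $P_v$ or $I_v$ is a segment of length at most $c+1$, then $e(Q)\le e(Q\setminus v)+c$.
\item[b)] If $N_\alpha$ and $\tau N_\alpha$ are segments with disjoint supports and total length at most $c+1$, then $e(Q)\le e(Q/\alpha)+c$. Moreover, $Q/\alpha$ is a full subquiver of a quiver mutation equivalent to $Q$.
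\end{itemize}
\end{lemma}

\begin{proof}
In a) we may assume by duality that $N=P_v$ is a segment. In b), let $N=N_\alpha$. In both cases $N$ is $\tau$-rigid, so $\Fac N$ is a torsion class. The algebra $B/\operatorname{ann}N$ is a full triangular matrix algebra, and $\Fac N$ consists of its injective modules. These are the sums of quotients of $N$. Discarding the quotients one at a time, longest first, gives a saturated chain of torsion classes from $\Fac N$ to $0$ with $\dim N$ steps. Dually, there is a saturated chain from $\md B$ to ${}^\perp\tau N$ with $\dim\tau N$ steps.

By \cite{J}, the interval from ${}^\perp\tau N$ to $\Fac N$ is the poset of torsion classes of $\mathcal W=N^\perp\cap{}^\perp\tau N$. This is the module category of a cluster-tilted algebra. Its quiver $Q'$ is obtained by deleting the vertex $N$ from the quiver of the cluster-tilting object corresponding to ${}^\perp\tau N$. Concatenating the three chains gives $\ell(Q)\le\ell(Q')+c+1$.

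In a), clearly $Q'=Q\setminus v$. In b), $\mathcal W$ consists of the modules on which $\alpha$ is invertible. Its $n-1$ simple objects are $[uv]$ and the $S_w$ with $w\ne u,v$. Their dimension vectors are the \textbf{c}-vectors of the vertices of $Q'$. The exchange matrix of $Q'$ is given by the skew-symmetric form of $Q$ on these vectors, so $Q'=Q/\alpha$.
\end{proof}

We call either operation a \textbf{move of cost $c$}.

\section{Lower bound on lengths of reddening sequences}\label{seclower}

Define $r(Q):=|E|$, regarding $E$ as a right $\Lambda$-module. The proof below shows that this number does not depend on the choice of $H$ and $T$.

\begin{theorem}\label{lower}
Let $Q$ be mutation-acyclic. A reddening sequence of $Q$ with $\rho$ red mutations has length at least $n+r(Q)+\rho$.
\end{theorem}

\begin{proof}
Let $A=A_1\oplus\dots\oplus A_n\in\mathcal D$ lift a cluster-tilting object, and let $\mathcal A=\add\{F^jA:j\in\mathbb Z\}$. Every $X\in\mathcal D$ lies in a triangle $A'\to A''\to X\to A'[1]$ with $A',A''\in\mathcal A$. Its \textbf{index} is $\ind_AX=[A'']-[A']$. We regard the index as a vector in $\mathbb Z[q^{\pm1}]^n$ by setting $[F^jA_i]=q^j[A_i]$. By the horseshoe argument of \cite{Pa}, it is additive on any triangle $X\to U\to X'\to X[1]$ for which $\Hom(\mathcal A,U)\to\Hom(\mathcal A,X')$ is onto.

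Consider a mutation replacing a summand $X$ by $X^*$. Given a lift of $X$, choose the lift of $X^*$ with $\Hom_{\mathcal D}(X^*,X[1])\neq0$. By Serre duality, the exchange triangles lift to
\[X\to U\to X^*\to X[1],\qquad X^*\to U'\to FX\to X^*[1],\]
where $U,U'$ are sums of $F$-shifts of the other summands. The surjectivity condition holds for the first triangle if the mutation is green with respect to the initial object $A$. It holds for the second if the mutation is red. So the determinant of the matrix of indices of the summands is multiplied by $-1$ at a green step and by $-q$ at a red step. Since the exchange graph is connected, this determinant has the form $\pm q^{d_A(X)}$ for every lift $X$ of a cluster-tilting object.

Lift the reddening sequence in this way, starting at $T$. It ends at an object $X=\bigoplus_iF^{a_i}T_i[1]$. Let $\rho'$ be the number of steps that are red with respect to $T[1]$. Then
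\[\rho=d_T(X)=\sum a_i,\qquad \rho'=d_{T[1]}(X)-d_{T[1]}(T)=\sum a_i-d_T(T[-1]).\]
Since $T[-1]=F^{-1}\tau^{-1}T$, we obtain $\rho'=\rho+n-d_T(\tau^{-1}T)$. The length is at least $\rho'$, so it remains to prove
\begin{equation}\label{deg}
d_T(\tau^{-1}T)=-|E|.
\end{equation}

Write $\tau^{-1}T=V\oplus P[1]$, with $V$ a module and $P$ projective. Let $0\to tV\to V\to fV\to0$ be the canonical sequence for the torsion class $\Fac T$. Then $E=\Ext^1_H(T,fV)$, so $|E|=|fV|$ by the tilting theorem. We have $\Hom(tV,fV)=0$ and $\Ext^1(V,V)=0$. As $H$ is hereditary, the long exact sequences give
\[\Ext^1(tV,tV)=\Ext^1(fV,fV)=\Ext^1(tV,fV)=0.\]
Also $\Hom(P,V)=0$, because $\tau^{-1}T$ is a tilting complex. The distinct summands of $P$, $tV$, and $fV$ can therefore be arranged in an exceptional sequence. Hence
\begin{equation}\label{exc}
|P|+|tV|+|fV|\le n.
\end{equation}

The summands of $tV\oplus P[1]$ are cones of maps in $\add T$. Those of $fV$ are cones of maps in $\add F^{-1}T$, since the $\Lambda$-module $\Ext^1_H(T,fV)$ has injective dimension at most one. Furthermore, $\Hom(F^jT,fV)=0$ for $j\ne-1$, and $\Hom(F^{-1}T,tV[1])=0$. So $\ind_T$ is additive on the canonical sequence of each summand of $V$.

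It follows that the index matrix of $\tau^{-1}T$ is $M+q^{-1}M'$ with integer matrices $M,M'$. The rows of $M$ are classes of summands of $tV\oplus P[1]$ in the basis $[T_i]$ of $K_0(\mathcal D)$. The rows of $M'$ are classes of summands of $fV$ in the basis $[F^{-1}T_i]$. Thus $\rk M\le|P|+|tV|$ and $\rk M'\le|fV|$. The determinant is $\pm q^{-d}$, where $d=-d_T(\tau^{-1}T)$, and therefore $n-\rk M\le d\le\rk M'$. By \eqref{exc}, this forces $d=|fV|$, which is \eqref{deg}.
\end{proof}

Define the \textbf{defect} $\eps(Q):=e(Q)-r(Q)\ge0$. A move from $Q$ to $Q'$ is \textbf{exact} if its cost is $r(Q)-r(Q')$. In that case $\eps(Q)\le\eps(Q')$.

The following consequence of \cite{IO} lets us use known computations of singularity categories.

\begin{lemma}\label{sing}
The singularity category of $B$ has 3-cluster-tilting objects, and each has $r(Q)$ distinct indecomposable summands.
\end{lemma}

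\begin{proof}
By \cite[Corollary 1.3]{IO}, this category is the 3-Calabi--Yau Amiot cluster category of $\Gamma=\underline{\End}_\Lambda(\Lambda\oplus E)$. The tilting theorem gives $\Hom_\Lambda(E,\Lambda)=0$ and $\Gamma\cong\End_H(fV)$. The rigid module $fV$ is a tilting object of the thick subcategory it generates. That subcategory is $D^b(H')$ for a hereditary algebra $H'$ with $r(Q)$ simple modules. So the category in question is $D^b(H')/\tau^{-1}[2]$, where the assertion holds by \cite{Z}.
\end{proof}

\section{Quivers of finite and affine mutation type}\label{tame}

\subsection{The shape of a tame quiver}

The \textbf{blocks} of $Q$ are its bridges and its maximal 2-connected subgraphs, a double arrow being counted as a cycle. A block is \textbf{small} if it is an arrow or a triangle, and \textbf{large} otherwise. The \textbf{core} of a connected quiver is obtained by repeatedly removing a small block that meets the rest in one vertex, keeping that vertex. If there is no large block, the core is a point.

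A \textbf{spike} on an arrow $\alpha\colon u\to v$ is a vertex $z_\alpha$ whose only arrows within its block are $v\to z_\alpha\to u$. We encode a directed path with spikes by a word, writing $\sk$ for a spiked arrow and $\pl$ for a \textbf{plain} one. The \textbf{weight} of a word counts $\pl$ once and $\sk$ twice. We need five families of quivers.

A \textbf{dimer tree} \cite{SS} is a polygon dissected by noncrossing diagonals, oriented so that every face is an oriented cycle. The \textbf{diamond} consists of two triangles sharing an arrow, its \textbf{diagonal}.

A \textbf{dumbbell} is a chain of blocks $G_0,\dots,G_{j+1}$ with $j\ge0$, in which $G_1,\dots,G_j$ are small. Each end block is a diamond attached at an end of its diagonal, an oriented 4-cycle, or an oriented cycle with spikes attached at one of its spikes.

An \textbf{annular quiver} is a non-oriented cycle, called the \textbf{rim}, with spikes on some arrows. Its \textbf{branches} are the maximal directed paths of the rim.

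A \textbf{theta quiver} $\Theta(X_1,X_2,X_3)$ consists of an arrow $t\to s$ and three branches from $s$ to $t$. The branches have words $X_i$ with at least two letters.

A \textbf{wheel} is an annular quiver together with a \textbf{hub} $z$, arrows from $z$ to all sources of the rim, and arrows from all sinks of the rim to $z$. We need the following wheels, specified by their branches.
\begin{itemize}
\item $W_1(X,Y)$ has two branches $X,Y\ne\pl$ from $s$ to $t$.
\item $W_2(X,Y;Z)$ has branches $X\colon s_1\to t_1$, $Y\colon s_2\to t_2$, $Z\colon s_1\to t_2$ and a plain arrow $s_2\to t_1$. Here $Z\in\{\pl,\pl\pl,\sk\}$. If $Z\ne\pl$, then $X$ and $Y$ have total weight $3$, $4$, or $5$.
\item $W_3(X_1,X_2,X_3)$ has branches $X_i\colon s_i\to t_i$ of total weight at most $5$, and plain arrows $s_{i+1}\to t_i$, with indices modulo $3$.
\end{itemize}

\begin{proposition}\label{shape}
Let $Q$ be connected and tame.
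\begin{itemize}
\item[a)] If $Q$ is affine, it has a unique minimal full subquiver $Q^\infty$ of infinite type.
\item[b)] The core of $Q$ is a point, a dimer tree, a dumbbell, an annular quiver, a theta quiver, or a wheel $W_1$, $W_2$, or $W_3$. Only the first two occur in finite type.
\item[c)] The relations of $B$ are generated by relations lying in single blocks. On a dimer tree they come from a potential whose terms are the faces. On the last three families, the terms are the spike triangles and the cycles formed by a branch with the hub or with $t\to s$. There one can take as new arrows those leaving the spikes and the hub, and the arrow $t\to s$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $Q$ is affine. After applying a power of $\tau$, we may assume that $T=T'\oplus T''$ with $T'$ preinjective and $T''$ regular. By \cite[4.9]{Ri}, $\Lambda$ is a domestic tubular coextension of the tame concealed algebra $\Lambda'=\End(T')$. This means that one forms one-point coextensions, with vertices $z_i$, by distinct simple regular $\Lambda'$-modules. One then attaches at each $z_i$ a tree whose relations are zero relations of length two within that tree. Each added vertex increases the rank of the corresponding tube by one, and the resulting tubular type is Dynkin. In $Q$, the attached trees contribute only small blocks. Each $z_i$ has at least two neighbors among the vertices of $\Lambda'$, one by an arrow of $\Lambda$ and one by a new arrow.

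Let $Q^\infty$ be the full subquiver on the vertices of $\Lambda'$. It has infinite type. Deleting any of its vertices from $Q$ leaves a quiver of finite type, since each summand of $T'$ lies on a slice. This proves a).

Suppose $Q$ has a non-oriented chordless cycle, possibly a double arrow. By a), this cycle is $Q^\infty$, and $\Lambda'$ is its path algebra. The simple regular modules are the $\tau N_\alpha$ and the modules of dimension $(1,\dots,1)$ with all arrows nonzero. Coextension by the former gives a spike, and by the latter a hub. At most three tubes have rank greater than one after coextension. If one direction of the rim has a single arrow, we can change that arrow by a multiple of the parallel path so that a hub, if there is one, becomes its spike. For a double arrow we can do this twice. So the core is annular, or it is a wheel with one hub and tubular type $(2,w,w')$. Here $2\le w\le w'$ are the weights of the two directions of the rim. Either $w=2$, or $w=3$ and $w'\le5$. Distributing the weight $w$ among one, two, or three branches gives $W_1$, $W_2$, and $W_3$.

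Now suppose all chordless cycles are oriented, as is the case in finite type. By \cite[Proposition 1.1]{BT}, $B$ has one relation for each arrow on a cycle, namely the sum of the paths completing it to a chordless cycle. By \cite{Sp}, each block other than an arrow is built from a cycle by successively gluing cycles along arrows.

If three of these cycles share an arrow $t\to s$, they form a full subquiver. It carries an uncountable family of indecomposables of dimension $(1,\dots,1)$ on which only $t\to s$ vanishes. Some of these come from homogeneous tubes of $\mathcal C$, and such modules are sincere $\Lambda'$-modules. So this subquiver is $Q^\infty$, and $\Lambda'$ is a canonical algebra with three arms. Only its three exceptional tubes can be coextended, and their simple regular modules give spikes on the arms. The core is then a theta quiver.

In the remaining case every large block is a dimer tree. Suppose the core has more than one block. It has at least two end blocks, and they are large. Write it as $Q^1\cup Q^2$, where $Q^1$ is an end block meeting the rest $Q^2$ in a vertex $x$. If one side had infinite type, it would contain $Q^\infty$ and all the $z_i$, and the other side would have only small blocks. Hence both sides have finite type, and neither has type $\mathbb A$.

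In finite type every indecomposable object lies on a slice. So mutations away from $x$ turn each side into a Dynkin tree with a trivalent vertex. The union is a tame tree, so it is $\widetilde{\mathbb D}_m$, with $x$ strictly between the trivalent vertices. Thus attaching a path at $x$ to either side gives a quiver of type $\mathbb D$. By Vatne's classification (\cite{V}, recalled in \cite[Section 6]{GMS}), such a quiver has only one large block, and that block is of one of the three kinds in the definition of a dumbbell, with the stated attaching vertices. This proves b), and we have obtained c) along the way.
\end{proof}

\subsection{The length formula}

In a dimer tree, a \textbf{zigzag of length $k$} is a path $\alpha_0\alpha_1\cdots\alpha_k$ such that $\alpha_0$ and $\alpha_k$ are boundary arrows, $\alpha_{i-1}\alpha_i$ lies in a face $F_i$, and $F_i\ne F_{i+1}$. Any two consecutive arrows of a face lie in exactly one zigzag. Let $h(G)$ be the number of zigzags of even length in $G$.

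Write $\chi(\cdot)$ for the indicator of a condition. Suppose a word $X$ has $a(X)$ letters and $m(X)$ pairs of adjacent letters $\sk\sk$. Put
\begin{align*}
\kappa(X)&=a(X)+m(X)-1+\chi(X\text{ begins with }\sk)+\chi(X\text{ ends with }\sk),\\
\pi(X,Y)&=\chi(X\text{ ends with }\pl\text{ and }Y\text{ begins with }\pl).
\end{align*}

\begin{definition}
The following cores are \textbf{exceptional}:
\begin{itemize}
\item[i)] two diamonds, each attached at an end of its diagonal, joined by a chain of $j\ge0$ triangles;
\item[ii)] $W_2(X,Y;\pl)$, where $X$ and $Y$ both begin and end with $\pl$;
\item[iii)] $W_3(\pl,\pl,\pl)$, the wheel with six triangles.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $Q$ be a connected quiver of finite or affine mutation type with $n$ vertices. Then
\[\ell(Q)=n+\sum_G r(G)+\chi(\text{the core of $Q$ is exceptional}),\]
where $G$ runs over the blocks of $Q$. The sum equals $r(Q)$, and its terms are as follows.
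\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G&r(G)\\ \hline
\text{arrow}&0\\
\text{dimer tree}&|G_0|-2-h(G)/2\\
\text{annular quiver}&\text{the number of spikes}\\
\Theta(X_1,X_2,X_3)&\kappa(X_1)+\kappa(X_2)+\kappa(X_3)-2\\
W_1(X,Y)&\kappa(X)+\kappa(Y)\\
W_2(X,Y;\pl)&\kappa(X)+\kappa(Y)+1\\
W_2(X,Y;\sk)&\kappa(X)+\kappa(Y)+2+\pi(X,Y)\\
W_2(X,Y;\pl\pl)&\kappa(X)+\kappa(Y)+1+\pi(X,Y)+\chi(X\ne\pl)+\chi(Y\ne\pl)\\
W_3(X_1,X_2,X_3)&1+\sum_i\big(\kappa(X_i)+\pi(X_i,X_{i+1})+\chi(X_i\ne\pl)\big)
\end{array}\]
No reddening sequence of $Q$ is shorter than $\ell(Q)$.
\end{theorem}

\begin{proof}
Suppose a finite-dimensional algebra is obtained by gluing two bound quivers at a vertex without adding relations. Then its singularity category is the product of the two singularity categories \cite{Lu}. By Proposition~\ref{shape} c) and Lemma~\ref{sing}, $r$ is therefore additive over blocks. The table is proved in \eqref{rdimer} and Proposition~\ref{rwheel}. In particular, a triangle has $r=1$.

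We claim that $Q$ and its core have the same defect. A vertex of degree one can be deleted at cost $0$. In a triangle $x\to y\to z\to x$ attached only at $x$, we have $P_y=[yz]$, so $y$ and then $z$ can be deleted at total cost $1$. Conversely, a maximal green sequence of $Q$ restricts to one of the core, and it has an active arrow in each removed triangle. This proves the claim.

Annular quivers have defect zero by \cite{GMS}, where their excess is shown to be the number of triangles. The other cores are treated in Propositions~\ref{dimer}, \ref{dumbbell}, and~\ref{wheel}. Finally, by Theorem~\ref{lower}, a reddening sequence with a red mutation has length at least $n+r(Q)+1\ge\ell(Q)$.
\end{proof}

\begin{example}\label{cycle}
Consider an oriented $k$-cycle with spikes, having $m$ pairs of consecutive spiked arrows. Its even zigzags correspond to the places where a plain arrow meets a spiked one, so $r=k-2+m$. This recovers the Type IV formula of \cite{GMS}. An oriented 4-cycle and an oriented 6-cycle sharing an arrow form a quiver of type $\mathbb E_8$. It has $h=2$, so $\ell=13$.
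\end{example}

\subsection{Local moves}

Consider a branch, or a face $F$ of a dimer tree. In the latter case an arrow of $F$ is plain if it is on the boundary, and spiked if its other face is a triangle with two boundary arrows. Call two consecutive plain or spiked arrows \textbf{neighbors} if their common vertex meets only these arrows and those of their spikes. Lemma~\ref{reduce} provides three moves at an arrow $\alpha\colon u\to v$. In the last two, the spikes mentioned must not be cut vertices.
\begin{itemize}
\item[(M1)] If $\alpha$ has plain neighbors on both sides, contract it, at cost $1$. Indeed, $N_\alpha=S_u$ and $\tau N_\alpha=S_v$. A spike on $\alpha$ becomes detached.
\item[(M2)] If $\alpha$ is spiked and has a plain neighbor, delete $z_\alpha$, at cost $1$. By duality the neighbor precedes $\alpha$, and then $P_{z_\alpha}=[z_\alpha u]$.
\item[(M3)] If $\alpha$ is spiked and has a spiked neighbor $\beta$, delete $z_\alpha$, at cost $2$. By duality $\beta$ precedes $\alpha$. The relation at $\beta$ identifies $u\to z_\beta\to s(\beta)$ with a multiple of a path beginning with $\alpha$. Hence $P_{z_\alpha}$ is the segment $z_\alpha\to u\to z_\beta$.
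\end{itemize}

\begin{lemma}\label{word}
A branch with at least two letters can be reduced to $\pl\pl$ by moves, each of which lowers $\kappa$ by its cost.
\end{lemma}

\begin{proof}
First remove any spikes on the end letters by (M2) or (M3). Next shorten each run of spikes to a single spike by (M2). Then use (M1) to replace $\pl\sk\pl$ and $\pl\pl\pl$ by $\pl\pl$.
\end{proof}

Five quivers need explicit sequences.

\begin{lemma}\label{five}
The following quivers have maximal green sequences of length $n+r$, with $r$ as in the table of Theorem~\ref{main}.
\begin{itemize}
\item[a)] $W_1(\sk,\pl\pl)$, with arrows $s\to t\to p\to s$ and $s\to x\to t\to z\to s$.
\item[b)] $W_1(\sk,\sk)$, with spikes $p,x$ and hub $z$.
\item[c)] $W_2(\sk,\sk;\pl)$, with spikes $p$ on $s_1\to t_1$ and $p'$ on $s_2\to t_2$.
\item[d)] The dimer tree with arrows $w\to u\to v\to y\to w$, $u\to y'\to v'\to w$, $v\to z\to u$, and $w\to z'\to v'$.
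\item[e)] The dimer tree with arrows $w\to u\to v\to w$, $u\to v'\to w$, $w\to b\to v\to a\to u$, and $w\to d\to v'\to c\to u$.
\end{itemize}
\end{lemma}

\begin{proof}
Mutate the framed quiver at the following vertices, from left to right.
\[\begin{array}{c|c|c|l}
&n&r&\text{sequence}\\ \hline
\text{a)}&5&3&z,s,p,x,t,p,z,s\\
\text{b)}&5&4&x,t,s,z,t,x,p,z,t\\
\text{c)}&7&5&p',s_2,z,t_2,t_1,p,s_1,t_1,z,p',s_2,t_1\\
\text{d)}&8&4&v,z,y,u,w,v',y,v,y',v',z',w\\
\text{e)}&8&5&v,b,a,w,v',u,v,c,v',b,d,w,c
\end{array}\]
Direct calculation shows that each mutation is green and that all vertices are red at the end.
\end{proof}

\section{Dimer trees and dumbbells}\label{secdimer}

Give each zigzag of a dimer tree $G$ the value $2$ if its length is odd and $1$ if it is even, and let $2N$ be the total. Schiffler and Serhiyenko \cite{SS} prove that the singularity category is $D^b(\mathbb A_{N-2})/\tau^{-1}[2]$. There is one zigzag starting at each boundary arrow, so $2N=2|G_0|-h(G)$. For mutation-acyclic $G$, Lemma~\ref{sing} gives
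\begin{equation}\label{rdimer}
r(G)=|G_0|-2-h(G)/2.
\end{equation}
Deleting a spike on an interior arrow $\alpha$ removes a zigzag of length one and shortens the two zigzags through $\alpha$ by one. Hence
\begin{equation}\label{ear}
r(G)-r(G\setminus z_\alpha)=\#\{\text{zigzags of $G$ through $\alpha$ of odd length}\}.
\end{equation}

By \eqref{rdimer}, (M1) is always exact. If the face is a triangle, the block is a triangle or a diamond, and the move removes all of its arrows. The zigzag through a spiked arrow $\alpha$ and a neighbor has length $2$ if the neighbor is plain and $3$ if it is spiked. So by \eqref{ear}, (M2) and (M3) are exact precisely when the \emph{other} zigzag through $\alpha$ is odd. In particular:
\begin{equation}\label{inner}
\text{a spiked arrow with neighbors on both sides admits an exact move.}
\end{equation}

\begin{proposition}\label{dimer}
Every tame dimer tree $G$ has defect zero.
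\end{proposition}

\begin{proof}
We use induction on the number of vertices. We may assume that $G$ admits none of the exact moves above or below, since each leads to a smaller tame dimer tree, up to isolated and pendant vertices. Consider the dual tree, whose vertices are the faces. By (M1), it has more than one vertex and its leaves are triangles. By \eqref{inner}, its diameter is at least $3$.

Let $F$ and $\widetilde F$ be the second and the second-to-last faces on a longest path of the dual tree. Let $F'$ be the third face, and let $w\to u$ be the arrow it shares with $F$. The rest of $F$ is a path from $u$ to $w$, given by a word $X$ that contains $\sk$. Define $\widetilde F'$ and $\widetilde X$ in the same way. By (M1) and \eqref{inner}, each of $X,\widetilde X$ is, up to reversal, one of
\[\sk\pl,\qquad\sk\pl\pl,\qquad\sk\sk,\qquad\sk\pl\sk,\qquad\sk\pl\pl\sk.\]
Call a zigzag \textbf{long} if it contains $w\to u$ and a spiked end arrow of $X$, and likewise for $\widetilde X$. All long zigzags are even, since otherwise (M2) or (M3) would be exact. In particular, they have length at least $4$.

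We need one further move. Suppose $X=\sk\pl$, with arrows $u\to v\to w$ and spike $z$. Let $u\to y$ be the arrow of $F'$ leaving $u$. Applying \eqref{ear} twice shows that $r(G)-r(G\setminus v)$ is $1$ or $2$, according as the zigzag of $G\setminus\{v,z\}$ starting with $w\to u$ is odd or even. The paths $w\to u\to v$ and $z\to u\to v$ vanish. So deleting $v$ is an exact move in each of the following situations.
\begin{itemize}
\item[(M4)] The arrow $u\to y$ is on the boundary. The zigzag has length $1$, and $I_v=[uv]$.
\item[(M5)] The face across $u\to y$ is a triangle $u\to y\to x\to u$ in which $y\to x$ is plain and $x\to u$ is plain or spiked. The zigzag has length $2$. The path $y\to x\to u$ is a multiple of a path ending in $w\to u$, so $I_v$ is the segment $x\to u\to v$.
\end{itemize}
The duals of these moves apply when $X=\pl\sk$.

\medskip
\underline{Case i.} The diameter is $3$, so $F'=\widetilde F$. As long zigzags are even, $X$ begins with $\sk$ exactly when $\widetilde X$ ends with $\sk$, and vice versa. Suppose each word has one spike. Then (M4) and its dual exclude words with two letters, and $G$ is the quiver in Lemma~\ref{five} d).

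Suppose each word has two spikes, and let $b,b'\ge4$ be their weights. Mutation at the spikes turns the words into plain paths of lengths $b,b'$. Mutating successively along the inner vertices of both paths, and then at $u$, gives a star with arms of lengths $1,b-1,b'-1$. This is wild unless $b=b'=4$. So $G$ is the quiver in Lemma~\ref{five} e).

\medskip
\underline{Case ii.} The diameter is at least $4$. We derive a contradiction. Take four consecutive faces on a long zigzag. By mutating at vertices of degree two and deleting them, we can shrink these faces to a zigzag strip of four triangles, which has type $\mathbb E_6$. This cannot happen in types $\mathbb A,\mathbb D,\widetilde{\mathbb A},\widetilde{\mathbb D}$, whose quivers and full subquivers come from surfaces \cite{FST}. So $G$ has at most $9$ vertices.

Define the \textbf{size} of a face to be its length minus $2$. The sizes add up to $|G_0|-2\le7$. The face $F$ with its spikes has size $2$ for the word $\sk\pl$, size $3$ for $\sk\pl\pl$ and $\sk\sk$, and size at least $4$ otherwise. Let $\mathcal M$ be the subtree obtained by removing $F,\widetilde F$ and their spikes from the dual tree. By (M4) and the evenness of long zigzags, we have the following property and its analogue for $\widetilde X$:
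\begin{itemize}
\item[$(*)$] unless $X$ is $\sk\pl\pl$ or its reverse, both arrows of $F'$ adjacent to $w\to u$ are interior.
\end{itemize}

If both words are $\sk\pl\pl$ up to reversal, then $\mathcal M$ is a single triangle. Both long zigzags contain its two interior arrows, so they coincide and have length $5$. This is impossible. We may therefore assume that the conclusion of $(*)$ holds for $X$.

Suppose $F'\ne\widetilde F'$. Then $F'$ is adjacent to two faces of $\mathcal M$, so $\mathcal M$ has size at least $3$. This forces both words to be $\sk\pl$ up to reversal. By $(*)$, $\widetilde F'$ is also adjacent to two faces of $\mathcal M$. So $\mathcal M$ has at least four faces, which is too many. Thus $F'=\widetilde F'$.

If $F'$ is not a triangle, then again $\mathcal M$ has size at least $3$, and $(*)$ applies to both words. Then $F'$ has at least four interior arrows and $\mathcal M$ has size at least $4$, which is impossible. So $F'$ is a triangle, and the faces beyond its third arrow have total size $1$ or $2$. Hence its three arrows carry, up to reversal of words, one of the following.
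\begin{itemize}
\item[1)] A spike and two words $\sk\pl$. If one of the words has its $\sk$ at an endpoint of the spiked arrow of $F'$, then (M5) or its dual applies there. Otherwise both words have their $\sk$ at the third vertex of $F'$, and (M5) applies at that vertex.
\item[2)] A spike, a word $\sk\pl$, and a word $\sk\sk$ or $\sk\pl\pl$. One mutation changes $\sk\pl\pl$ into $\sk\sk$. Now mutate at the third vertex of each triangle adjacent to $F'$. We get an oriented hexagon with a pendant arrow and a pendant triangle at vertices two steps apart. One more mutation turns the triangle into a path of length $2$. Deleting a vertex of the hexagon leaves a star with arms of lengths $2,2,3$, which is wild.
\item[3)] Three words $\sk\pl$. The same three mutations give a hexagon with pendant arrows at alternate vertices. It has three distinct full subquivers of shape $\widetilde{\mathbb E}_7$, contrary to Proposition~\ref{shape} a).\qedhere
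\end{itemize}
\end{proof}

Together with Proposition~\ref{shape} and the reduction to the core, this shows that \emph{every quiver of finite type has defect zero}. We use this from now on.

\begin{proposition}\label{dumbbell}
A tame dumbbell has defect $1$ if it is exceptional, and $0$ otherwise.
\end{proposition}

\begin{proof}
If an end block is a 4-cycle, apply (M1) to an arrow not incident to the cut vertex. This exact move leaves a quiver of type $\mathbb D$.

Suppose an end block is a cycle with spikes, attached at a spike $x$. If all of its arrows are spiked, apply (M3) to two spikes other than $x$. Shorten each run of spikes by (M2) at an end other than $x$. Then use (M1) on the arrows with isolated spikes, taking the arrow of $x$ last. These moves are exact. They detach the cycle and leave a quiver of finite type.

It remains to treat two diamonds attached at ends of their diagonals. If a middle block is an arrow, removing it leaves two quivers of finite type. The minimal length is additive over such a direct sum \cite[Section 4]{GMS}, so the defect is zero.

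Finally, let the middle blocks be $j$ triangles, so that $r=j+2$. A vertex of degree two in one of the diamonds has a projective or injective module of length $2$. Deleting it costs $1$ and leaves a quiver of type $\mathbb D$ with the same $r$. So $\eps\le1$.

Suppose a maximal green sequence has only $j+2$ nonsimple bricks. Then each block has exactly one active arrow, and these give all the nonsimple bricks. In a diamond the active arrow must be the diagonal. So each of the $j+2$ active arrows meets one of the $j+1$ cut vertices. Two of them meet the same cut vertex, which contradicts Lemma~\ref{bowtie}.
\end{proof}

\section{Theta quivers and wheels}\label{secwheel}

\subsection{The invariant $r$}

\begin{proposition}\label{rwheel}
For tame annular quivers, theta quivers, and wheels, $r$ is given by the table in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Choose $\Lambda$ as in Proposition~\ref{shape} c). Then $E=\bigoplus_xE_x$, where $E_x$ is spanned by the paths from $x$ that contain one new arrow. For a spike we have $E_{z_\alpha}=e_{s(\alpha)}\Lambda/\alpha\Lambda$. These modules are indecomposable and pairwise nonisomorphic. In an annular quiver every $E_x$ is a sum of them, which settles that case.

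For a theta quiver, put $R=e_s\Lambda$. For a wheel, put $R=E_z$. The latter module is generated by its restriction to the rim, which has dimension $(1,\dots,1)$ and all arrows nonzero. So it is indecomposable. It vanishes at the spikes, and its component at the hub is generated by any one sink.

Let $x$ be a vertex on a branch. By a successor of $x$ we mean a vertex reachable from $x$ along branches, including $x$ itself. The relation at a spiked arrow $\alpha$ rewrites $t(\alpha)\to z_\alpha\to s(\alpha)$ as a path through the hub or through $t\to s$. So $E_x$ is a quotient of $R$, and it is zero if $x$ is the only source. The remaining relations come from the arrows $\alpha$ for which $t(\alpha)$ is a successor of $x$. They kill the component of $R$ at $s(\alpha)$ if $\alpha$ is plain or $s(\alpha)$ is a successor of $x$. Otherwise they kill the component at $t(\alpha)$.

Thus $E_x$ is one-dimensional at each vertex of its support $U_x$, and all branch arrows within $U_x$ are nonzero. The set $U_x$ is the complement, in the branches, of the set of successors of
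\[\{x\}\cup\{s(\alpha):\alpha\text{ is plain and }t(\alpha)\text{ is a successor of }x\}.\]
It is connected or empty, and it is closed under predecessors. No $E_{z_\alpha}$ has this form. This is clear if $s(\alpha)$ is not a source. If it is a source, then $E_{z_\alpha}$ is nonzero at a sink but vanishes on a branch arrow into that sink. We conclude that
\[r=\#\{\text{hubs}\}+\#\{\text{spikes}\}+\#\{\text{distinct nonempty sets }U_x\}.\]

Let $X$ be a branch with vertices $x_0,\dots,x_a$. For $i\ge1$, the set $U_{x_i}$ meets $X$ in $\{x_0,\dots,x_{j-1}\}$, where $j=i$ if the $i$th letter is $\sk$ and $j=i-1$ otherwise. The set depends only on $j$. Call it a \textbf{regular set} of $X$ if $j\ge1$. A value $j\ge1$ is missed exactly when the $j$th letter is $\pl$ and is either last or followed by $\sk$. It follows that the numbers of regular sets and of spikes of $X$ add up to $\kappa(X)$.

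For $\Theta$ and $W_1$, all nonempty sets are regular, and different branches share only $U_t$. This gives their formulas.

For the other wheels, let $X'$ be the vertex set of $X$ without its sink. Let $X''$ be $X'$ without its last vertex if $X$ ends with $\pl$, and let $X''=X'$ otherwise. Note that $X''$ is empty exactly when $X=\pl$.

In $W_2(X,Y;\pl)$, the nonempty sets are the regular sets of $X$ and of $Y$, and they are distinct. Now let $Z\ne\pl$. The regular sets of $Y$ contain $s_2$ and all of $X$. If $Y$ begins with $\pl$, its value $j=0$ gives the set $X'$. Also $U_{s_1}=\emptyset$ and $U_{s_2}=X''$.
\begin{itemize}
\item If $Z=\sk$, the regular sets of $X$ are initial parts of $X$, and the largest is $X''$. Besides the regular sets and the spike of $Z$, we gain $\pi(X,Y)$ sets.
\item If $Z=\pl\pl$, with middle vertex $y$, the regular sets of $X$ all contain $y$, and $U_y=Y''$. We gain $\pi(X,Y)+\chi(X\ne\pl)+\chi(Y\ne\pl)$ sets.
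\end{itemize}

In $W_3$, a regular set of $X_i$ consists of $X_{i-1}$ and a proper nonempty initial part of $X_i$. The other sets are $U_{s_i}=X_{i-1}''$ and, if $X_i$ begins with $\pl$, the set $X_{i-1}'$. This gives the last formula.
\end{proof}

\subsection{Construction of minimal length maximal green sequences}

\begin{proposition}\label{wheel}
A tame theta quiver or wheel has defect $1$ if it is exceptional, and $0$ otherwise.
\end{proposition}

\begin{proof}
\underline{Case i: $\Theta$ and $W_1$.} The moves of Lemma~\ref{word} are exact, so we may assume that every branch is $\pl\pl$ or $\sk$. In $\Theta(\pl\pl,\pl\pl,\pl\pl)$, contracting $t\to s$ costs $1=r$ and removes all arrows. In $W_1(\pl\pl,\pl\pl)$, contracting $t\to z$ is exact and gives a diamond. The other cases are Lemma~\ref{five} a) and b).

\medskip
\underline{Case ii: $Q=W_2(X,Y;\pl)$.} We may interchange $X$ and $Y$, and by duality we may reverse both. The case $X=Y=\sk$ is Lemma~\ref{five} c). Otherwise we can arrange that $Y\ne\sk$, and that $X$ ends with $\sk$ unless $Q$ is exceptional. For the upper bound, Lemma~\ref{word} lets us assume $Y\in\{\pl,\pl\pl\}$.

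Then $I_{s_2}$ is the segment $z\to s_2$ or $t_2\to z\to s_2$, so deleting $s_2$ costs $a(Y)$. Up to a pendant vertex, what remains is the cycle through $z$ and $X$ with an extra spike $t_2$ on $z\to s_1$. By Example~\ref{cycle},
\[e(Q)\le a(Y)+a(X)+m(X)+\chi(X\text{ begins with }\sk)=r(Q)+\chi(X\text{ ends with }\pl).\]

For the lower bound, let $Q$ be any exceptional quiver of this form. The cycles through $z$ and $X$ and through $z$ and $Y$, with their spikes, are full subquivers sharing only $z$. Their excesses are $\kappa(X)+1$ and $\kappa(Y)+1$. Hence $e(Q)\ge r(Q)+1$.

\medskip
\underline{Case iii: $Q=W_2(X,Y;Z)$ with $Z\ne\pl$.} Duality interchanges and reverses $X$ and $Y$. So we may assume that $X\in\{\pl,\pl\pl,\sk\}$ and $Y\ne\pl$.

Suppose $X\in\{\pl,\pl\pl\}$. Then $P_{t_1}$ is a segment with support $\{t_1,z\}\cup U_{t_1}$. Deleting $t_1$ costs $1$ if $X=\pl$, and $2+\chi(Z=\pl\pl)$ if $X=\pl\pl$. Up to a pendant vertex, what remains is a dimer tree. It consists of the cycles through $Y$ and through $Z$, which share $t_2\to z$, and their spikes. For either value of $Z$, \eqref{rdimer} gives
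\[r(Q\setminus t_1)=a(Y)+m(Y)+1+\chi(Y\text{ ends with }\sk)=\kappa(Y)+1+\pi(X,Y).\]
Comparison with the table shows that the move is exact.

Suppose $X=\sk$ and $Y\ne\sk$. Since $\pi(X,\cdot)=0$, Lemma~\ref{word} reduces $Y$ to $\pl\pl$ by exact moves. Duality then returns us to the previous paragraph.

Suppose $X=Y=\sk$. Contract the first arrow $\alpha$ of $Z$, for which $N_\alpha=[s_1t_1]$. If $Z=\pl\pl$, then $r(Q)=7$ and $\tau N_\alpha$ is simple. At cost $2$ we reach $W_2(\sk,\sk;\pl)$, whose excess is $5$. If $Z=\sk$, then $r(Q)=6$ and $\tau N_\alpha=[s_2t_2]$. At cost $3$ we reach an isolated vertex and an annular quiver with three spikes, whose excess is $3$.

\medskip
\underline{Case iv: $Q=W_3(\pl,\pl,X)$.} The module $P_{t_2}$ is the segment $t_2\to z\to s_1$, so deleting $t_2$ costs $2$. The remaining dimer tree is obtained from the cycle through $z$ and $X$ by adding $s_1$, $t_1$, and $s_2$ in turn. By \eqref{ear}, these increase $r$ by $\chi(X\text{ ends with }\sk)$, $\chi(X\text{ ends with }\pl)$, and $1$. Hence
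\[e(Q)\le a(X)+m(X)+4=r(Q)+\chi(X=\pl).\]

Let $X=\pl$, and suppose a maximal green sequence has only $r(Q)=4$ nonsimple bricks. Deleting any rim vertex leaves a dimer tree with $r=3$. So each rim vertex lies in the support of at most one nonsimple brick. Two spokes (arrows at the hub) with nonadjacent rim vertices lie in opposite triangles, which form a full subquiver. By Lemma~\ref{bowtie}, they cannot both be active.

Thus there are $0$, $1$, or $2$ active spokes, lying in $0$, $2$, or $3$ of the six triangles. Each remaining triangle has an active rim arrow. The active arrows therefore have at least $12$, $9$, or $8$ endpoints on the rim. These endpoints must be distinct, a contradiction. So $\eps(Q)=1$.

\medskip
\underline{Case v: the remaining wheels $W_3$.} By the bound on the weight, $Q=W_3(\pl,X,Y)$ with $X,Y\in\{\pl\pl,\sk\}$. By duality, either $X=\pl\pl$ or $X=Y=\sk$. In the first case, contract the first arrow $\alpha$ of $X$; here $N_\alpha=[s_2t_1]$ and $\tau N_\alpha$ is simple. In the second, delete the spike $p$ of $X$; here $P_p$ is the segment $p\to s_2\to t_1$. Each move costs $2$, is exact by the table, and leads to $W_3(\pl,\pl,Y)$. This has defect zero by Case iv.
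\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Additional Remarks}\label{remarks}

The last section of \cite{GMS} asks whether derived equivalent cluster-tilted algebras have the same minimal length. It verifies this in types $\mathbb A$ and $\widetilde{\mathbb A}$, and for the known derived equivalences in type $\mathbb D$. The following needs no derived equivalence classification.

\begin{corollary}\label{derived}
Let $Q$ and $Q'$ be connected tame quivers whose cluster-tilted algebras are derived equivalent. Then $|\ell(Q)-\ell(Q')|\le1$. If neither core is exceptional, then $\ell(Q)=\ell(Q')$. In particular, equality holds if the algebras are representation-finite.
\end{corollary}

\begin{proof}
A derived equivalence preserves the number of simple modules and the singularity category. Apply Lemma~\ref{sing} and Theorem~\ref{main}.
\end{proof}

Theorem~\ref{main} does not extend to wild type. Consider the quiver with arrows $z\to s_i\to t_j\to z$ for $1\le i,j\le k$. Mutation at $z$ makes it a tree, so conjugation \cite{Mu} gives a reddening sequence of length $n+2$. Hence $r\le2$ by Theorem~\ref{lower}. But the $k$ triangles $z\to s_i\to t_i\to z$ have distinct active arrows, so $\ell\ge n+k$. Thus the defect is unbounded, and so is the gap between the shortest maximal green and reddening sequences.

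\begin{question}
Which wild mutation-acyclic quivers satisfy $\ell(Q)=n+r(Q)$?
\end{question}

\end{document}
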